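\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}

\title{Short proofs for Kohnert posets of northeast diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bingham, Castellano, Hadaway, Hodges, Ma, Moon, and Salois showed that elementary moves reach every element of the Kohnert poset of a \textbf{northeast diagram}. They also determined when this poset is bounded, when it is ranked, and when its Kohnert polynomial is multiplicity-free. We give short, self-contained proofs of all four theorems. The main new ingredient is a description of all minimal elements of the poset as the fillings lying between two explicit fillings. It reduces the classification of bounded posets to the pigeonhole principle.
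\end{abstract}

\maketitle

\section{Introduction}

Kohnert \cite{K91} computed the type-A Demazure characters by letting the cells of a left-justified diagram fall according to a simple rule. Assaf and Searles \cite{AS22} applied the same rule to arbitrary diagrams and obtained the \emph{Kohnert polynomials}, a family that also contains the Schubert polynomials. The diagrams produced by the rule form a poset. Colmenarejo, Hutchins, Mayers, and Phillips \cite{CHMP23} asked when this poset is bounded or ranked, and they answered both questions for several families. Bingham, Castellano, Hadaway, Hodges, Ma, Moon, and Salois \cite{B+26} settled the case of northeast diagrams. This paper gives simpler proofs of their four main theorems.

Let $\N=\{1,2,\dots\}$. A \textbf{diagram} is a finite set $D\subset\N\times\N$ of \textbf{cells}. The cell $(r,c)$ lies in row $r$, counted from the bottom, and column $c$, counted from the left. We call an unoccupied position a \textbf{gap}. If the rightmost cell of a row has a gap somewhere below it, a \textbf{Kohnert move} drops it into the highest such gap. The move is \textbf{elementary} if the cell descends exactly one row, and it is a \textbf{jump} otherwise.

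The \textbf{Kohnert poset} $\cP(D)$ consists of the diagrams reachable from $D$ by Kohnert moves, with $T'\le T$ when $T'$ is reachable from $T$. Allowing only elementary moves gives the poset $\cP^{ele}(D)$. The \textbf{Kohnert polynomial} of $D$ is
\[
\mathfrak{K}_D=\sum_{T\in\cP(D)}\ \prod_{(r,c)\in T}z_r ,
\]
and it is \textbf{monomial multiplicity-free} if no coefficient exceeds $1$.

\begin{definition}
A diagram $D$ is \textbf{northeast} if $(r,d)\in D$ whenever $(r,c),(s,d)\in D$ with $s\le r$ and $c\le d$.
\end{definition}

The next four statements are Theorems 1.2--1.5 of \cite{B+26}. All numbered references to that paper are to its arXiv version.

\begin{theorem}\label{thm:ele}
For a northeast diagram $D$, the posets $\cP(D)$ and $\cP^{ele}(D)$ have the same elements, and $\cP(D)$ refines $\cP^{ele}(D)$.
\end{theorem}

\begin{theorem}\label{thm:mfree}
For a northeast diagram $D$, the polynomial $\mathfrak{K}_D$ is monomial multiplicity-free if and only if no cells $x_1=(r_1,c_1)$, $x_2=(r_2,c_2)$ of $D$ satisfy all of the following:
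\begin{itemize}
\item[(a)] $r_1<r_2$;
\item[(b)] $c_1<c_2$;
\item[(c)] column $c_1$ has a gap strictly below row $r_1$;
\item[(d)] every column $c>c_1$ has at least two gaps weakly below row $r_1$.
\end{itemize}
\end{theorem}

A poset is \textbf{ranked} if some integer-valued function on it increases by exactly $1$ along every cover.

\begin{theorem}\label{thm:ranked}
For a northeast diagram $D$, the poset $\cP(D)$ is ranked if and only if no cells $x_i=(r_i,c_i)$, $i=1,2,3$, of $D$ satisfy all of the following:
\begin{itemize}
\item[(a)] $r_1<r_2\le r_3$;
\item[(b)] $c_1=c_2<c_3$;
\item[(c)] every column $c$ with $c_1\le c<c_3$ has a gap strictly below row $r_1$;
\item[(d)] every column $c\ge c_3$ has fewer than $r_1$ cells strictly below row $r_3$.
\end{itemize}
\end{theorem}

A poset is \textbf{bounded} if it has a greatest and a least element. Since $D$ is the greatest element of $\cP(D)$, the question is whether $\cP(D)$ has only one minimal element.

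\begin{theorem}\label{thm:bounded}
For a northeast diagram $D$, the poset $\cP(D)$ is bounded if and only if no cells $x_i=(r_i,c_i)$, $i=1,2,3$, of $D$ satisfy all of the following:
\begin{itemize}
\item[(a)] $r_1\le r_2<r_3$;
\item[(b)] $c_1<c_2=c_3$;
\item[(c)] every column $c$ with $c_1\le c<c_2$ has fewer cells than column $c_2$;
\item[(d)] every column $c\ge c_1$ has a gap strictly below row $r_1$;
\item[(e)] column $c_1$ has no cell in a row $r$ with $r_1<r\le r_3$.
\end{itemize}
\end{theorem}

The largest simplification concerns Theorem~\ref{thm:bounded}, the hardest result of \cite{B+26}. Its original proof sorts chains of elementary moves, builds one minimal element by a greedy procedure, and compares other minimal elements with it through extremal choices and a case analysis. Here we describe all the minimal elements at once: they correspond to the fillings $f$ of $D$ with $\ell\le f\le u$, where $\ell$ and $u$ are given by one-line formulas (Proposition~\ref{prop:interval}). The poset is therefore bounded exactly when $\ell=u$, and a count of cells converts this into the stated criterion. For Theorems~\ref{thm:mfree} and~\ref{thm:ranked}, one observation about clearing a corner of a diagram (Corollary~\ref{cor:corner}) replaces most of the explicit sequences of moves. The obstructions to rankedness that \cite{B+26} imports from \cite{CHMP23} are no longer needed.

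Several ideas are retained from earlier work, although we use no outside result without proof. Our fillings are the northeast tableaux of \cite{B+26} with rows and labels exchanged. Those tableaux generalize the lock tableaux of \cite{AS22}, and after the exchange they become restricted $P$-partitions of the kind studied by Assaf and Bergeron \cite{AB20}. The $\Leftarrow$ directions of Theorems~\ref{thm:mfree} and~\ref{thm:ranked} are condensed from \cite{B+26}, and the two-cell exchange that produces a repeated monomial comes from there as well. Other sources are noted where they are used.

Section~\ref{sec:tools} sets up the fillings, proves Theorem~\ref{thm:ele}, and characterizes minimal diagrams. Sections~\ref{sec:mfree}, \ref{sec:ranked}, and~\ref{sec:bounded} contain the three classifications and can be read independently of one another. Section~\ref{sec:lock} evaluates $\ell$ and $u$ for lock diagrams.

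\section{Tools for diagrams}\label{sec:tools}

Given a diagram $D$, let $a_c(r)$ be the number of cells of column $c$ weakly \emph{above} row $r$, and let $b_c(r)$ be the number strictly \emph{below} row $r$. Put
\[
w_c=a_c(r)+b_c(r),\qquad M_c=\max_{d\ge c}w_d .
\]
Thus $w_c$ is the number of cells in column $c$, and Kohnert moves change neither $w_c$ nor $M_c$. Column $c$ has a gap strictly below row $r$ exactly when $b_c(r)<r-1$.

\subsection{Height functions and elementary moves}

In this subsection $D$ is northeast. We encode a diagram by writing in each cell of $D$ the row to which that cell has fallen.

\begin{definition}
A \textbf{height function} on $D$ is a filling $f\colon D\to\N$ such that
\begin{itemize}
\item[(H1)] $f(r,c)\le r$ for every cell $(r,c)$;
\item[(H2)] $f$ strictly increases up each column;
\item[(H3)] $f$ weakly decreases from left to right along each row.
\end{itemize}
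Its diagram is $D_f=\{(f(r,c),c):(r,c)\in D\}$.
\end{definition}

By (H2), the diagram $D_f$ determines $f$. If $(r,c),(s,d)\in D$ with $s\le r$ and $c\le d$, then $(r,d)\in D$, so
\begin{equation}\label{eq:mono}
f(s,d)\le f(r,d)\le f(r,c),\qquad\text{with the first inequality strict if } s<r .
\end{equation}
Moreover, every $(r,c)\in D$ satisfies
\begin{equation}\label{eq:lower}
b_d(r)<f(r,c)\qquad\text{for all } d\ge c,
\end{equation}
because the $b_d(r)$ cells in question have distinct heights, all less than $f(r,c)$ by \eqref{eq:mono}.

The next proposition combines \cite[Theorem 2.17 and Lemma 2.18]{B+26}. The first half of its proof visits the cells in the order used in \cite[Section 5]{B+26} and, for a special family of diagrams, in \cite{E23}. The second half is the argument of \cite[Lemma 2.14]{B+26}.

\begin{proposition}\label{prop:height}
The map $f\mapsto D_f$ is a bijection from the height functions on $D$ to $\cP(D)$. Every $D_f$ is reachable from $D$ by elementary moves.
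\end{proposition}

\begin{proof}
Let $f$ be a height function. Visit the rows of $D$ from bottom to top, and each row from right to left, lowering each cell $(r,c)$ one row at a time until it reaches row $f(r,c)$. When we visit $(r,c)$, the unvisited cells lie above row $r$ or to the left of column $c$. By \eqref{eq:mono}, the cells already placed in column $c$ lie strictly below row $f(r,c)$, and those already placed farther right lie weakly below that row. Each step is therefore an elementary Kohnert move, and the process ends at $D_f$.

The diagram $D$ itself comes from the height function $(r,c)\mapsto r$. It remains to show that a Kohnert move on any $D_f$ yields the diagram of a height function. Suppose the move takes $(k,c)$ to $(j,c)$. The result is $D_g$, where $g$ is obtained from $f$ by subtracting $1$ from the values $j+1,\dots,k$ in column $c$. Clearly $g$ satisfies (H1) and (H2).

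If (H3) fails for $g$, then some cell $(s,c)$ whose value was decreased has $f(s,c)=f(s,d)$ for a cell $(s,d)$ with $d>c$. Take $s$ maximal. Since $(k,c)$ is rightmost in its row of $D_f$, we have $f(s,c)<k$. So the next cell $(r,c)$ above $(s,c)$ has $f(r,c)=f(s,c)+1$, and its value was also decreased. By \eqref{eq:mono},
\[
f(s,d)<f(r,d)\le f(r,c)=f(s,d)+1 .
\]
Hence $f(r,c)=f(r,d)$, contrary to the choice of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ele}]
The two posets have the same elements by Proposition~\ref{prop:height}. Every relation of $\cP^{ele}(D)$ holds in $\cP(D)$ because elementary moves are Kohnert moves.
\end{proof}

\subsection{Minimal diagrams}

Call a diagram \textbf{minimal} if it admits no Kohnert move. The following test holds for all diagrams, and we claim no novelty for it. Its forward direction is essentially \cite[Lemma 5.3]{B+26}; see also \cite[Proposition 3.2]{CHMP23} and the study of shortest and longest routes to a minimal diagram in \cite{KMM25}.

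\begin{lemma}\label{lem:minimal}
A diagram is minimal if and only if each of its cells $(r,c)$ satisfies $r\le M_c$.
\end{lemma}

\begin{proof}
($\Rightarrow$) The rightmost cell $(r,d)$ of row $r$ has no gap below it, so $r\le w_d\le M_c$.

($\Leftarrow$) Let $(r,c)$ be rightmost in its row, and choose $d\ge c$ with $w_d=M_c$. Then $M_d=w_d$, so column $d$ occupies exactly the rows $1,\dots,w_d$. These include row $r$. Hence $d=c$, and $(r,c)$ has no gap below it.
\end{proof}

\begin{coro}\label{cor:corner}
Let $Q=\{(r,c):r\le r_0,\ c>c_0\}$, and suppose each column of a diagram $D$ has at most $h$ cells in $Q$. Then Kohnert moves can bring all these cells weakly below row $h$ without moving any other cell.
\end{coro}

\begin{proof}
A position below or to the right of a position in $Q$ is again in $Q$. Hence any sequence of Kohnert moves on $D\cap Q$ is also valid on $D$. Move $D\cap Q$ to a minimal diagram and apply Lemma~\ref{lem:minimal}.
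\end{proof}

From now on, $D$ is a northeast diagram, and $a_c$, $b_c$, $w_c$, and $M_c$ refer to $D$.

\section{Multiplicity-free polynomials}\label{sec:mfree}

In the notation of Section~\ref{sec:tools}, Theorem~\ref{thm:mfree} forbids pairs of cells with $r_1<r_2$, $c_1<c_2$, and
\[
\text{(c)}\ \ b_{c_1}(r_1)<r_1-1,\qquad\qquad \text{(d)}\ \ b_c(r_1+1)\le r_1-2\ \text{ for } c>c_1 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:mfree}]
($\Rightarrow$) Suppose $x_1,x_2$ is a forbidden pair. Conditions (c) and (d) do not involve $x_2$, so we may choose $x_2$ as low as possible and then rightmost in its row. By (d) and Corollary~\ref{cor:corner}, we can bring the cells $(r,c)$ with $r\le r_1$ and $c>c_1$ weakly below row $r_1-2$. Rows $r_1-1,\dots,r_2-1$ are now empty to the right of column $c_1$. If $(r_1-1,c_1)$ is occupied, vacate it by a Kohnert move, which is possible by (c).

We may now lower $x_2$ to row $r_1-1$. Alternatively, we may lower $x_1$ to row $r_1-1$ and then lower $x_2$ to row $r_1$. The two resulting diagrams are distinct and contribute the same monomial.

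\smallskip
($\Leftarrow$) Suppose $D_f\ne D_g$ contribute the same monomial, and let $k$ be the highest row in which they differ. They have equally many cells in row $k$, so there are $(k,c)\in D_f\setminus D_g$ and $(k,c_2)\in D_g\setminus D_f$. By symmetry, assume $c<c_2$. Let $x=(r_1,c)$ and $x_2=(r_2,c_2)$ be the cells of $D$ with $f(x)=g(x_2)=k$. The two diagrams agree above row $k$, so $f$ and $g$ exceed $k$ on the same cells. Therefore
\[
g(x)<k,\qquad f(x_2)<k,\qquad k\le r_1 .
\]
Since $g(x)<g(x_2)$, inequality \eqref{eq:mono} forces $r_1<r_2$.

Let $x_1=(r_1,c_1)$ be the rightmost cell of row $r_1$ with $c_1<c_2$. Then $b_{c_1}(r_1)<g(x)<r_1$ by \eqref{eq:lower}, which gives (c) and $r_1\ge2$. For (d), we need only consider a column $d>c_1$ having a cell weakly below row $r_1$. The northeast property gives $(r_1,d)\in D$, so $d\ge c_2$. By (H2) and \eqref{eq:mono},
\[
b_d(r_1+1)\le f(r_1,d)<f(x_2)<r_1 .
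\]
Thus $x_1,x_2$ is a forbidden pair.
\end{proof}

\section{Ranked posets}\label{sec:ranked}

We begin with the same reduction as \cite[Lemma 4.1]{B+26}.

\begin{lemma}\label{lem:covers}
The poset $\cP(D)$ is ranked if and only if each of its covers is an elementary move.
\end{lemma}

\begin{proof}
Let $\sigma(T)=\sum_{(r,c)\in T}r$. Every Kohnert move decreases $\sigma$, and the decrease is $1$ exactly for elementary moves. So every elementary move is a cover, and $\sigma$ is a rank function if there are no other covers. Conversely, Theorem~\ref{thm:ele} shows that any rank function differs from $\sigma$ by a constant. If one exists, then every cover is a move that decreases $\sigma$ by $1$.
\end{proof}

Theorem~\ref{thm:ranked} forbids triples of cells with $r_1<r_2\le r_3$, $c_1=c_2<c_3$, and
\[
\text{(c)}\ \ b_c(r_1)<r_1-1\ \text{ for } c_1\le c<c_3,\qquad\qquad \text{(d)}\ \ b_c(r_3)<r_1\ \text{ for } c\ge c_3 .
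\]
We show that such a triple amounts to a jump over a blocked cell. Jumps of this kind also underlie \cite[Theorem 3.4]{CHMP23}.

\begin{proof}[Proof of Theorem~\ref{thm:ranked}]
($\Rightarrow$) Suppose there is a forbidden triple, and choose one with $c_1$ maximal. We may take $x_2$ to be the next cell above $x_1$ in its column. Then $b_c(r_3)<r_1$ for \emph{every} $c>c_1$. Indeed, if this failed for some $c$, then $c<c_3$ by (d), and column $c$ would have two cells in rows $r_1,\dots,r_3-1$ by (c). These two cells and $x_3$ would form a forbidden triple, since (c) and (d) persist when $r_1$ and $c_1$ increase.

By Corollary~\ref{cor:corner}, bring the cells $(r,c)$ with $r<r_3$ and $c>c_1$ strictly below row $r_1$. Next, working from right to left, lower all cells $(r_3,c)$ with $c>c_1$ to row $r_1$. Rows $r_1+1,\dots,r_3$ are now empty to the right of column $c_1$, so we can lower $x_2$ to row $r_1+1$. Call the result $T$. By (c), the cell $x_2$ can jump over $x_1$ in $T$, giving a diagram $T'<T$.

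Cells never rise, so a saturated chain from $T$ down to $T'$ changes only column $c_1$. Along the chain, $x_3$ stays in row $r_1$ to the right of $x_1$, so $x_1$ never moves. Some cover in the chain must then be a jump over $x_1$. By Lemma~\ref{lem:covers}, $\cP(D)$ is not ranked.

\smallskip
($\Leftarrow$) Suppose $\cP(D)$ is not ranked. By Lemma~\ref{lem:covers}, some cover $D_g\lessdot D_f$ is a jump, say of $(k+1,c_1)$ over $(k,c_1)$. If $(k,c_1)$ were rightmost in its row of $D_f$, then moving $(k,c_1)$ and afterwards $(k+1,c_1)$ would reach $D_g$ in two steps. So $(k,c_3)\in D_f$ for some $c_3>c_1$.

Let $x_1=(r_1,c_1)$, $x_2=(r_2,c_1)$, and $x_3=(r_3,c_3)$ be the cells of $D$ on which $f$ takes the values $k$, $k+1$, and $k$. On these cells $g$ takes the values $k-1$, $k$, and $k$. We have $r_1<r_2$ by (H2), and $g(x_2)=g(x_3)$ forces $r_2\le r_3$ by \eqref{eq:mono}. Finally, $k\le r_1$ by (H1), so \eqref{eq:lower} for $g$ gives (c) at $x_1$ and (d) at $x_3$.
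\end{proof}

\begin{remark}
By Lemma~\ref{lem:covers}, the two orders in Theorem~\ref{thm:ele} coincide exactly when $\cP(D)$ is ranked. So refinement cannot be strengthened to equality there, as $D=\{(2,1),(3,1),(3,2)\}$ shows.
\end{remark}

\section{Bounded posets}\label{sec:bounded}

Inequality \eqref{eq:lower} bounds every height function from below, and Lemma~\ref{lem:minimal} bounds those of minimal diagrams from above. Accordingly, for $(r,c)\in D$ we define
\[
\ell(r,c)=1+\max_{d\ge c}b_d(r),\qquad u(r,c)=\min\{\,r,\ M_c+1-a_c(r)\,\}.
\]

\begin{proposition}\label{prop:interval}
The fillings $\ell$ and $u$ are height functions with $\ell\le u$. The minimal elements of $\cP(D)$ are the diagrams of the height functions $f$ with $\ell\le f\le u$. In particular, $\cP(D)$ is bounded if and only if $\ell=u$.
\end{proposition}

\begin{proof}
Both $\ell(r,c)$ and $u(r,c)$ lie between $1$ and $r$. Property (H3) is immediate for $\ell$, and (H2) is immediate for $u$.

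To check (H2) for $\ell$, let $(r,c),(s,c)\in D$ with $r<s$. The maximum defining $\ell(r,c)$ is attained at a column $d$ with $(r,d)\in D$: take $d=c$ if the maximum is $0$, and use the northeast property otherwise. Then $\ell(r,c)=b_d(r)+1\le b_d(s)<\ell(s,c)$.

To check (H3) for $u$, let $(r,c),(r,d)\in D$ with $c<d$. Then $M_c\ge M_d$, and $a_c(r)\le a_d(r)$ by the northeast property. So $u(r,c)\ge u(r,d)$.

Every height function $f$, including $u$, satisfies $f\ge\ell$ by \eqref{eq:lower}. By Lemma~\ref{lem:minimal}, $D_f$ is minimal if and only if $f(r,c)\le M_c$ for all cells. By (H2), this is equivalent to $f(r,c)+a_c(r)-1\le M_c$ for all cells, which by (H1) is equivalent to $f\le u$.
\end{proof}

Writing out the inequality $\ell(r,c)<u(r,c)$, we see that $\cP(D)$ fails to be bounded exactly when some cell $(r,c)\in D$ satisfies both
\begin{align}
b_d(r)&<r-1&&\text{for all } d\ge c,\label{eq:gap}\\
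a_c(r)+b_d(r)&<M_c&&\text{for all } d\ge c.\label{eq:room}
\end{align}
Note that \eqref{eq:gap} is condition (d) of Theorem~\ref{thm:bounded} for $x_1=(r,c)$.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
($\Rightarrow$) Suppose $x_1,x_2,x_3$ satisfy (a)--(e), and put $(r,c)=x_1$. We must verify \eqref{eq:room}, so let $d\ge c$. If $b_d(r)=0$, it follows from $a_c(r)\le w_c<w_{c_2}\le M_c$. If $b_d(r)>0$, the northeast property puts a cell of column $d$ in every row $s\ge r$ that is occupied weakly to the left of column $d$. Hence
\[
a_c(r)+b_d(r)\le w_d\le M_c .
\]
For $d<c_2$, the second inequality is strict by (c). For $d\ge c_2$, the first is strict, because row $r_3$ is occupied in column $d$ but, by (e), not in column $c$. So $\cP(D)$ is not bounded.

\smallskip
($\Leftarrow$) Suppose $\cP(D)$ is not bounded, and let $(r,c)\in D$ satisfy \eqref{eq:gap} and \eqref{eq:room}. Let $d\ge c$ be the leftmost column with $w_d=M_c$. For this $d$, inequality \eqref{eq:room} says that $a_c(r)<a_d(r)$. In particular $d>c$, so (b) and (c) hold with $c_1=c$ and $c_2=c_3=d$.

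Cut the rows $r,r+1,\dots$ into $a_c(r)$ intervals, starting a new interval at each cell of column $c$. By the pigeonhole principle, some interval contains two cells of column $d$. Call the lower one $x_2$ and the upper one $x_3$, and let $x_1$ be the cell of column $c$ at which this interval starts. Then (a) and (e) hold by construction, and (d) follows from \eqref{eq:gap} because $r_1\ge r$.
\end{proof}

\section{An application to lock diagrams}\label{sec:lock}

The \textbf{lock diagram} of a weak composition $\alpha$ is the right-justified diagram with $\alpha_r$ cells in row $r$ \cite{AS22}. It is northeast, and its boundedness criterion can be read directly from Proposition~\ref{prop:interval}.

\begin{coro}[{\cite[Corollary 6.4]{B+26}}]
The lock diagram $D$ of $\alpha$ has a bounded Kohnert poset if and only if there are no $q<r<s$ with $\alpha_q=0$ and $\alpha_r>\alpha_s>0$.
\end{coro}

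\begin{proof}
The last column of $D$ meets every nonempty row. So for $(r,c)\in D$ we have $M_c=\#\{s:\alpha_s>0\}$ and $\ell(r,c)=\#\{s\le r:\alpha_s>0\}$, whence
\[
u(r,c)-\ell(r,c)=\min\bigl(\#\{q<r:\alpha_q=0\},\ \#\{s>r:\alpha_s>0,\ (s,c)\notin D\}\bigr).
\]
This is positive for some cell of row $r$ exactly when there are $q$ and $s$ as in the statement.
\end{proof}

For example, when $\alpha=(0,3,1,2)$, the two fillings are
\[
\ell=\begin{array}{|ccc}
\cdot&3&3\\ \cdot&\cdot&2\\ 1&1&1\\ \cdot&\cdot&\cdot\\ \hline
\end{array}
\qquad\text{and}\qquad
u=\begin{array}{|ccc}
\cdot&3&3\\ \cdot&\cdot&2\\ 2&2&1\\ \cdot&\cdot&\cdot\\ \hline
\end{array}\ ,
\]
where dots mark gaps. The Kohnert poset thus has three minimal elements, given by the fillings $111$, $211$, and $221$ of row $2$.

\end{document}
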